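\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{algorithm}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tri}{\mathcal{T}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cut}{\operatorname{cut}}

\title[Converting between solution sets]{A Short Proof of the Conversion
Between Quadrilateral and Standard Solution Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burton's conversion algorithm recovers all standard vertex normal surfaces of
a compact $3$--manifold triangulation from the vertex solutions in
quadrilateral coordinates. Its proof of correctness is a long argument about
auxiliary polyhedral cones and their faces. We give a short proof for the same
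algorithm that uses only the supports of vectors. The main point is that a
step of the double description method can be applied to a basis for a
non-convex set, provided that this set contains every admissible vector on the
cutting hyperplane. As a result the algorithm has a simple and explicit loop
invariant.
\end{abstract}

\maketitle

\section{Introduction}

Normal surfaces, which go back to Kneser \cite{kneser} and Haken
\cite{haken}, turn questions about a triangulated $3$--manifold into questions
about linear equations. In many cases it is enough to inspect the surfaces
that lie over the vertices of a certain polytope
\cite{jaco-oertel,jaco-tollefson}. For a triangulation with $n$ tetrahedra
this polytope lies in $\R^{7n}$, and its relevant vertices form the
\emph{standard solution set}. Tollefson \cite{tollefson} introduced a smaller
polytope in $\R^{3n}$. Its \emph{quadrilateral solution set} is much cheaper to
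compute, but it omits some of the standard vertex surfaces.

Burton \cite{burton-convert} showed how to recover the missing surfaces. His
algorithm restores the triangle coordinates one at a time, using steps modelled
on the double description method \cite{motzkin,fukuda-prodon}. It has since
become a component of other normal surface algorithms
\cite{burton-quadoct,burton-fundamental}.

The algorithm is short, but it is not obviously correct. The double description
method decides whether two rays of a cone are adjacent by comparing the
inequalities that they make tight. Burton's intermediate cones are given by
generators, and the algorithm tests only some of their inequalities. His proof,
which is the only one we know of, deals with this by analysing the cones
themselves. It introduces two families of them, proves pointedness by
constructing a hyperplane, characterises adjacency through the theory of faces,
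compares each cone with its admissible part, and then applies the double
description lemma of Motzkin et al.

Our purpose is to show that all of this can be omitted. In place of a cone we
follow the set of vectors that are admissible in the coordinates treated so far
and that have \emph{some non-positive triangle coordinate at the current
vertex}. This set need not be convex. However, it visibly contains all such
admissible vectors on the next cutting hyperplane, and nothing more is required
for the cut to work. We prove:
\begin{itemize}
\item Lemma~\ref{l-cut}, a version of the double description step for sets of
this kind, which has a direct proof;
\item the correctness of Algorithm~\ref{a-up}, the quadrilateral-to-standard
conversion. This is the main theorem of \cite{burton-convert}
(Algorithm~5.15 there), with the same hypotheses, steps and conclusion;
\item the correctness of the reverse conversion and of the resulting
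enumeration procedure (Algorithms~4.6 and~5.17 there), which take only a few
more lines.
\end{itemize}

Several ingredients come from earlier work. The algorithms are Burton's, as are
the ideas of ignoring the coordinates at later vertices and of speaking of a
basis for a non-convex set. The sign argument in Part~I of our main proof also
appears in Part~V of his, where it is used to justify the adjacency test.
Filtering by the quadrilateral constraints is due to Letscher; see
\cite{burton-dd}. Decomposition into vectors of minimal support is classical;
see \cite{mueller-regensburger}. Hemmecke \cite{hemmecke} used supports in a
related way to lift extreme rays one coordinate at a time, with a reduction
procedure in place of an adjacency test. Our contribution is the invariant,
together with the cutting lemma that maintains it. No result from these papers
is assumed in the proofs below.

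Section~\ref{s-normal} sets up the two coordinate systems and contains all of
the topology that we need. Section~\ref{s-minimal} describes solution sets in
terms of supports. Section~\ref{s-down} treats the conversion from standard to
quadrilateral coordinates, and Section~\ref{s-up}, which does not depend on it,
proves the main theorem.

\section{Normal Coordinates} \label{s-normal}

Throughout, $\tri$ is a triangulation of a compact $3$--manifold, possibly with
boundary, obtained by gluing faces of $n$ tetrahedra in pairs. Its vertices are
$V_1,\dots,V_m$, and the link of each is a disc or a sphere.

Each tetrahedron carries four types of normal triangle and three types of
normal quadrilateral, and these index the coordinates of $\R^{7n}$. Let $Q$ be
the set of quadrilateral positions, let $T_r$ be the set of triangle positions
surrounding $V_r$, and put
\[ C_r = Q \cup T_1 \cup \dots \cup T_r \qquad (0 \le r \le m). \]
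The \emph{vertex link} $\ell_r$ is the vector equal to $1$ on $T_r$ and $0$
elsewhere.

\begin{defn}[Equations and Constraints]
Each corner of each non-boundary face gives a \emph{standard matching equation}
\[ x_t + x_q = x_{t'} + x_{q'}, \]
where $t,q$ are the triangle and quadrilateral types on one side of the face
that cut off this corner, and $t',q'$ are those on the other side.

For each non-boundary edge, call one end upper and choose a direction of travel
around the edge. In each tetrahedron that we pass, two quadrilateral types meet
the edge, one sloping upward and one downward. The \emph{quadrilateral matching
equation} of the edge equates the sum of the upward coordinates with the sum of
the downward coordinates.

A vector satisfies the \emph{quadrilateral constraints} if it has at most one
non-zero quadrilateral coordinate in each tetrahedron.
\end{defn}

Let $W \subseteq \R^{7n}$ be the space of all real solutions to the standard
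matching equations, and let $W_r \subseteq \R^{C_r}$ consist of their
restrictions to $C_r$. Thus $W_m=W$. The next lemma is the linear form of
Tollefson's theorem \cite{tollefson}; we include the usual argument.

\begin{lemma} \label{l-links}
The space $W_0$ is the solution space of the quadrilateral matching equations.
The vectors of $W$ that vanish on $Q$ are the linear combinations of
$\ell_1,\dots,\ell_m$. In particular, for $r \ge 1$ the vectors of $W_r$ that
vanish on $C_{r-1}$ are the multiples of $\ell_r$.
\end{lemma}

\begin{proof}
Fix the quadrilateral coordinates. The standard matching equations then
prescribe the increment $x_{t'}-x_t = x_q-x_{q'}$ along each arc in the dual
graph of each vertex link. The link of $V_r$ is connected, so a solution on
$T_r$ is unique up to adding a multiple of $\ell_r$. A solution exists if and
only if the increments sum to zero around every cycle. The link is simply
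connected, so it suffices to check the cycles around its interior vertices,
which are the ends of non-boundary edges of $\tri$. As we travel around the
upper end of such an edge, the quadrilateral type that cuts off this end is the
downward one in the face where we enter a tetrahedron, and the upward one in the
face where we leave. Hence the increments sum to zero precisely when the
quadrilateral matching equation of this edge holds.
\end{proof}

\begin{defn}[Solution Sets]
Let $P_r$ be the polytope of non-negative vectors in $W_r$ with coordinate sum
one. The vertices of $P_m$ that satisfy the quadrilateral constraints form the
\emph{standard solution set}, and those of $P_0$ form the \emph{quadrilateral
solution set}. To \emph{normalise} a non-zero non-negative vector is to divide
it by its coordinate sum.
\end{defn}

\begin{defn}[Canonical Vectors] \label{d-canonical}
For $x \in W$, the $r$th \emph{partial canonical part} of $x$ is
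$\kappa_r(x) = x - (\min_{p \in T_r} x_p)\,\ell_r$. For $y \in W_0$, the
\emph{canonical extension} $\varepsilon(y)$ is the vector of $W$ that restricts
to $y$ and has minimum zero on every $T_r$. It exists and is unique by
Lemma~\ref{l-links}.
\end{defn}

\section{Minimal Vectors and Bases} \label{s-minimal}

In this section we fix $r$ and a set of positions $C$ with
$Q \subseteq C \subseteq C_r$. All vectors lie in $W_r$.

\begin{defn}[Admissible and Minimal Vectors]
Write $\supp_C x = \{i \in C \mid x_i \ne 0\}$. A vector is
\emph{$C$--admissible} if it is non-negative on $C$ and satisfies the
quadrilateral constraints. A non-zero $C$--admissible vector is
\emph{$C$--minimal} if no non-zero $C$--admissible vector has strictly smaller
support in $C$, with respect to inclusion. When $C=C_r$ we drop the prefix, and
we write $A_r$ for the set of admissible vectors in $W_r$.
\end{defn}

We use two evident facts throughout. First, there is no cancellation: if
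vectors that are non-negative on $C$ are combined with positive coefficients,
then the support of the result in $C$ is the union of their supports. Second,
if $x$ is $C$--admissible and $y$ is non-negative on $C$ with
$\supp_C y \subseteq \supp_C x$, then $y$ is $C$--admissible.

\begin{lemma} \label{l-minimal}
Suppose that no non-zero vector of $W_r$ vanishes on $C$.
\begin{enumerate}[(i)]
\item If $x$ is $C$--minimal, and $y \ne 0$ is $C$--admissible with
$\supp_C y \subseteq \supp_C x$, then $y$ is a positive multiple of $x$.
\item Every $C$--admissible vector is a (possibly empty) sum of $C$--minimal
vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x,y$ be non-zero and $C$--admissible with $\supp_C y \subseteq \supp_C x$,
and let $\theta>0$ be the least ratio $x_i/y_i$ for $i \in \supp_C y$. Then
$x-\theta y$ is $C$--admissible and has smaller support in $C$ than $x$. If $x$
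is $C$--minimal this forces $x=\theta y$, giving (i). For (ii), choose $y$ to be
$C$--minimal and use induction on the size of $\supp_C x$.
\end{proof}

\begin{defn}[Basis] \label{d-basis}
Let $L$ be a finite list of vectors. An \emph{expression} for $x$ is an equation
$x=\sum_{y \in L} \lambda_y y$ with all $\lambda_y \ge 0$, and it \emph{uses}
the entries with $\lambda_y>0$. If $x$ has an expression then $L$
\emph{generates} $x$. We call $L$ a \emph{basis} for a set $X$ if
\begin{enumerate}[(i)]
\item its entries are non-zero vectors in $X$;
\item it generates every vector in $X$;
\item it is \emph{irredundant}: no expression for an entry uses a different
entry.
\end{enumerate}
Entries are distinguished by their places in the list, so a basis has no
repetitions.
\end{defn}

\begin{lemma} \label{l-solution}
A list of non-zero admissible vectors is a basis for $A_r$ if and only if
normalising it gives all the admissible vertices of $P_r$, each exactly once,
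and nothing else.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{l-minimal} with $C=C_r$. By (i), a minimal vector in $P_r$
is not a convex combination of other points of $P_r$. By (ii), every admissible
point of $P_r$ is a convex combination of minimal ones. So the admissible
vertices of $P_r$ are exactly its minimal vectors.

A list with one multiple of each of these generates $A_r$ by (ii), and is
irredundant by (i). Conversely, a basis contains a multiple of each minimal
vector, since by (i) an expression for that vector can use nothing else. By
(ii) these entries already generate $A_r$, and so irredundancy allows no others.
\end{proof}

\section{Going Down: Standard to Quadrilateral} \label{s-down}

The first conversion follows quickly from these lemmas.

\begin{algorithm}[{\cite[Algorithm 4.6]{burton-convert}}] \label{a-down}
Given the standard solution set $v_1,\dots,v_k$, the following steps produce
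the quadrilateral solution set in $O(nk^2)$ time.
\begin{enumerate}[1.]
\item Restrict each $v_i$ to $Q$, and discard the restrictions that are zero.
\item Output, after normalising, each remaining vector whose support does not
contain the support of another remaining vector.
\end{enumerate}
\end{algorithm}

\begin{proof}
Each $y \in A_0$ is the restriction of $\varepsilon(y) \in A_m$, so the
restrictions generate $A_0$. By Lemma~\ref{l-minimal}(i) they therefore include
a multiple of every minimal vector of $W_0$. If $v_i$ is positive on all of some
$T_r$, then by the same lemma it is a multiple of $\ell_r$ and is discarded.
Each remaining $v_i$ thus equals $\varepsilon(v_i|_Q)$. Since $\varepsilon$
commutes with positive scaling, no two remaining restrictions are proportional.
It follows that a minimal restriction passes the test in step~2. Any other
fails, because its support contains that of a minimal one. The work consists of
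$O(k^2)$ operations on vectors of length $O(n)$.
\end{proof}

\section{Going Up: Quadrilateral to Standard} \label{s-up}

We isolate the inner step of Burton's algorithm in Section~\ref{s-cut}, prove
the main theorem in Section~\ref{s-main}, and record its consequences in
Section~\ref{s-consequences}.

\subsection{Cutting a Basis} \label{s-cut}

\begin{defn}[Cut] \label{d-cut}
Let $L$ be a list of vectors, let $C \supseteq Q$ be a set of positions, and let
$p \notin C$ be another position. For entries $u,w$ with $u_p>0>w_p$, put
\[ u * w = \frac{u_p w - w_p u}{u_p - w_p}. \]
The pair $u,w$ is \emph{accepted} if
\begin{enumerate}[(A)]
\item $\supp_C u \cup \supp_C w$ contains at most one quadrilateral position
from each tetrahedron, and
\item no entry $z$ other than $u$ and $w$ has
$\supp_C z \subseteq \supp_C u \cup \supp_C w$.
\end{enumerate}
The list $\cut(L,C,p)$ consists of the entries $x$ of $L$ with $x_p \ge 0$,
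which we call \emph{old}, and one \emph{new} entry $u*w$ for each accepted pair.
We call $u$ and $w$ the \emph{parents} of $u*w$.
\end{defn}

In the following lemma the set $X$ is not assumed to be convex or polyhedral.

\begin{lemma} \label{l-cut}
Let $Q \subseteq C \subset C_r$ and $p \in C_r \setminus C$, and suppose that no
non-zero vector of $W_r$ vanishes on $C' = C \cup \{p\}$. Let $X$ be any set of
$C$--admissible vectors in $W_r$ that contains the slice
\[ Z = \{x \in W_r \mid x \text{ is $C$--admissible and } x_p=0\}. \]
If $L$ is a basis for $X$, then $L'=\cut(L,C,p)$ is a basis for
$X'=\{x \in X \mid x_p \ge 0\}$.
\end{lemma}

\begin{proof}
For any entries with $u_p>0>w_p$, the vector $u*w$ is a combination of $u$ and
$w$ with positive coefficients, and its $p$th coordinate is zero. Hence
\begin{equation} \label{e-support}
\supp_{C'}(u*w) = \supp_C u \cup \supp_C w.
\end{equation}
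Also $u*w \ne 0$, since otherwise $u = u + (u*w)$ would give an expression for
$u$ that uses $w$. By (A) the new entries lie in $Z$, so all entries of $L'$ are
non-zero vectors in $X'$.

\smallskip
\emph{$L'$ is irredundant.} Suppose that an expression for an entry $v$ of $L'$
uses a different entry $y$. If $v$ is old, expand each new entry in terms of its
parents. This gives an expression for $v$ in $L$ that uses either $y$ itself or
a parent of $y$ with negative $p$th coordinate. Neither is $v$, which is a
contradiction. If $v=u*w$ is new, then $\supp_{C'} y$ lies in the set
\eqref{e-support}. In particular $y_p=0$, so $y$ is neither $u$ nor $w$, and (B)
shows that $y$ is not old. Thus $y$ is new, and by (B) again its parents are $u$
and $w$. So $y$ is the entry $v$, which is also a contradiction.

\smallskip
\emph{$L'$ generates $Z$.} By Lemma~\ref{l-minimal}(ii) it is enough to generate
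each $C'$--minimal vector $x$ with $x_p=0$. Let $M$ consist of the entries $z$
of $L$ with $\supp_C z \subseteq \supp_C x$. Since $x \in X$ it has an
expression in $L$, and this uses only entries of $M$. If some $z \in M$ has
$z_p=0$, then $z$ is an old entry and is a positive multiple of $x$ by
Lemma~\ref{l-minimal}(i), so we are done.

Otherwise, as $x \ne 0$ and $x_p=0$, there are $u,w \in M$ with $u_p>0>w_p$.
Every such pair satisfies (A), and makes $u*w$ a positive multiple of $x$, by
\eqref{e-support} and Lemma~\ref{l-minimal}(i). To verify (B) we show that $M$
has no third entry $z$. If it did, with $z_p>0$, we would have
\[ x = \alpha u + \beta w = \alpha' z + \beta' w \]
with all four coefficients positive. Subtracting $\min(\beta,\beta')\,w$ gives
an expression for one of $u,z$ that uses the other, contrary to irredundancy.
The case $z_p<0$ is the same with $u$ and $w$ exchanged. So the pair $u,w$ is
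accepted, and $L'$ contains a positive multiple of $x$.

\smallskip
\emph{$L'$ generates $X'$.} Take an expression in $L$ for $x \in X'$, and split
it as $x=x^+ + x^-$, where $x^+$ collects the old entries and $x^-$ the rest.
Since $x^-_p \le 0 \le x_p$, there is some $\theta \in [0,1]$ for which
$y=\theta x^+ + x^-$ has $y_p=0$. This $y$ is non-negative on $C$ and has
$\supp_C y \subseteq \supp_C x$, so $y \in Z$. Hence $L'$ generates
$x=(1-\theta)x^+ + y$.
\end{proof}

\subsection{The Conversion Algorithm} \label{s-main}

We can now state and prove the main theorem. Steps (i)--(iv) of Burton's
innermost loop are abbreviated here by Definition~\ref{d-cut}.

\begin{algorithm}[{\cite[Algorithm 5.15]{burton-convert}}] \label{a-up}
Given the quadrilateral solution set $y_1,\dots,y_k$ of $\tri$, build lists
$L_0,\dots,L_m$ of vectors in $\R^{7n}$ as follows.
\begin{enumerate}[1.]
\item Let $L_0$ consist of $\varepsilon(y_1),\dots,\varepsilon(y_k)$.
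\item Set $C=Q$.
\item For $r=1,\dots,m$:
  \begin{enumerate}[(a)]
  \item let $L_r$ consist of the vectors $\kappa_r(a)$ for $a \in L_{r-1}$;
  \item append $-\ell_r$ to $L_r$;
  \item for each $p \in T_r$, in any order, replace $L_r$ by $\cut(L_r,C,p)$
  and then add $p$ to $C$;
  \item append $\ell_r$ to $L_r$.
  \end{enumerate}
\end{enumerate}
Then normalising the entries of $L_m$ gives the standard solution set of $\tri$,
without repetitions.
\end{algorithm}

\begin{proof}
Every vector in every list lies in $W$. We show by induction on $r$ that
\begin{equation} \tag{$\star$}
\text{the finished list $L_r$, restricted to $C_r$, is a basis for $A_r$.}
\end{equation}
By Lemma~\ref{l-solution}, this holds for $r=0$ and gives the theorem for $r=m$.

Let $r \ge 1$, and assume $(\star)$ for $r-1$. Round $r$ of step~3 consults only
the coordinates in $C_r$, so we may restrict all vectors to $C_r$ and work in
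$W_r$. For $C_{r-1} \subseteq C \subseteq C_r$, define
\[ X_C = \{x \in W_r \mid x \text{ is $C$--admissible, and }
   x_i \le 0 \text{ for some } i \in T_r\}. \]
Our invariant for the loop in step~3(c) is that
\begin{equation} \tag{$\dagger$}
\text{the current list $L_r$ is a basis for $X_C$.}
\end{equation}
Part~I establishes $(\dagger)$, Part~II maintains it, and Part~III deduces
$(\star)$.

\smallskip
\textbf{Part I: entering the loop.} Here $C=C_{r-1}$. The list consists of
$-\ell_r$ and the vectors $b_j=\kappa_r(a_j)$ for $a_j \in L_{r-1}$. Each $b_j$
has minimum zero on $T_r$, and the restrictions $b_j|_C=a_j|_C$ form a basis for
$A_{r-1}$. So all entries are non-zero vectors in $X_C$.

Let $x \in X_C$. Then $x|_C \in A_{r-1}$, so by Lemma~\ref{l-links} we have
\begin{equation} \label{e-lift}
x = \sum_j \lambda_j b_j + \mu\,(-\ell_r)
\end{equation}
with all $\lambda_j \ge 0$ and $\mu \in \R$. At a position $i \in T_r$ where
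$x_i \le 0$ this reads $\mu = \sum_j \lambda_j (b_j)_i - x_i \ge 0$. Thus the
list generates $x$.

For irredundancy, let \eqref{e-lift} be an expression for an entry $x$, and
restrict it to $C$. If $x=b_h$, we find that $\lambda_h=1$ and all other
$\lambda_j$ vanish, and then $\mu=0$. If $x=-\ell_r$, we find that all
$\lambda_j$ vanish, since the $b_j|_C$ are non-negative and non-zero.

\smallskip
\textbf{Part II: one pass through the loop.} Let $p \in T_r \setminus C$. A
vector of $W_r$ that vanishes on $C \cup \{p\}$ is a multiple of $\ell_r$ by
Lemma~\ref{l-links}, and hence is zero. Because $p \in T_r$, every
$C$--admissible vector with $x_p=0$ lies in $X_C$. So Lemma~\ref{l-cut} applies,
and the new list is a basis for
$\{x \in X_C \mid x_p \ge 0\} = X_{C \cup \{p\}}$.

\smallskip
\textbf{Part III: leaving the loop.} Now $C=C_r$, and $X_C$ is the set of
vectors in $A_r$ that have a zero in $T_r$. Every vector in $A_r$ is one of
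these plus a non-negative multiple of $\ell_r$. So the list generates $A_r$ once
$\ell_r$ is appended.

An expression for an entry in $X_C$ cannot use $\ell_r$, because that entry has
a zero in $T_r$; by $(\dagger)$ it therefore uses no other entry at all. If an
expression for $\ell_r$ used an entry in $X_C$, that entry would vanish on
$C_{r-1}$. It would then be a multiple of $\ell_r$ with a zero in $T_r$, that
is, the zero vector, which is impossible. So the finished list is irredundant,
and $(\star)$ holds.
\end{proof}

\subsection{Enumeration and Other Consequences} \label{s-consequences}

Burton's enumeration procedure is an immediate corollary.

\begin{algorithm}[{\cite[Algorithm 5.17]{burton-convert}}]
The standard solution set of $\tri$ is obtained by first computing the
quadrilateral solution set, for instance as in \cite{burton-dd}, and then
running Algorithm~\ref{a-up}.
\end{algorithm}

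The proof also justifies two shortcuts for implementations noted in
\cite{burton-convert}. Every intermediate list restricts to a basis, so there is
never a need to search for duplicates. A basis remains a basis when its entries
are multiplied by positive scalars, so the computation can be carried out in the
integers.

Our argument concerns correctness only. It does not address Burton's conjecture
\cite[Conjecture 5.16]{burton-convert} that the running time of
Algorithm~\ref{a-up} is polynomial in $n$ and the size of the output.

\section*{Appendix: Notation}

\begin{center}
\begin{tabular}{l|l|l}
\emph{Symbol} & \emph{Meaning} & \emph{Introduced in} \\ \hline
$Q$, $T_r$, $C_r$ & Sets of coordinate positions & Section~\ref{s-normal} \\
$\ell_r$ & Link of the vertex $V_r$ & Section~\ref{s-normal} \\
$W_r$, $P_r$ & Solutions restricted to $C_r$, and their polytope
  & Section~\ref{s-normal} \\
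$\kappa_r$, $\varepsilon$ & Partial canonical part, canonical extension
  & Definition~\ref{d-canonical} \\
$A_r$ & Admissible vectors in $W_r$ & Section~\ref{s-minimal} \\
$u*w$, $\cut$ & The cutting step & Definition~\ref{d-cut} \\
$X_C$ & Set used in the loop invariant & Section~\ref{s-main}
\end{tabular}
\end{center}

\end{document}
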